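\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Optimal error estimate and classification of slow time limits for the semidiscrete Perona-Malik scheme in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the slow time behavior of the one dimensional semidiscrete Perona-Malik scheme for \emph{arbitrary} initial data. For every grid size $1/n$ and every datum $u_{0n}$, there is an exact solution $w_n$ of the limit system for the plateau heights such that
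\[
\|u_n(t)-w_n(t)\|_\infty\le 350\,\frac{\|u_{0n}\|_2}{\sqrt{nt}}
\qquad\forall t>0.
\]
This holds through all collisions, and it is optimal up to the constant.

We then find all slow time limits when $u_{0n}\to u_0$ in $L^2$. They are the solutions of a system in which jumps carry nonincreasing integer multiplicities, subject to an explicit sign condition at $t=0$. The convergence theorem of Colombo and Gobbino corresponds to the case of multiplicity one.

\medskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35K55, 35B40, 65M15.

\medskip
\noindent{\bf Key words:} Perona-Malik equation, semidiscrete scheme, forward-backward parabolic equation, slow time, error estimate, doubling of variables.
\end{abstract}

\section{Introduction}

In the unit interval, the equation of Perona and Malik~\cite{PM} reads
\begin{equation}\label{eq:PM}
u_t=\bigl(g(u_x)\bigr)_x,\qquad g(p):=\frac{p}{1+p^2},
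\end{equation}
and we consider it with Neumann boundary conditions. Diffusion is forward at subcritical slopes $|u_x|<1$, and backward at supercritical slopes $|u_x|>1$. Replacing space derivatives by difference quotients with step $1/n$ gives a well posed system of ordinary differential equations, called the semidiscrete scheme.

For times of order one (the ``standard time''), compactness and partial descriptions of the limits as $n\to+\infty$ can be found in \cite{GG,BNPT,GP}. Step functions do not move on that scale. They do move for times of order $n$ (the ``slow time''), when their plateaus travel vertically and merge.

Bellettini, Novaga and Paolini~\cite{BNP} found the law of this motion, and proved convergence to it before the first collision for special data. Colombo and Gobbino~\cite{CG} proved convergence for all times (Theorem~\ref{thm:CG} below). As far as we know, theirs is still the most general result on this problem; for other scalings see \cite{E,BV}, and for coarsening bounds see \cite{EG}. Their theorem gives no rate, and it has two assumptions: the limit datum is a step function, and the supercritical cells sit at a fixed finite set. They point out that convergence can fail without the second one.

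In this paper we remove both assumptions and we find the rate.
\begin{itemize}
\item \emph{Error estimate.} Every solution of the scheme is approximated, in the sup norm and with the optimal order $n^{-1/2}$, by an exact solution of the limit system (Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}). The constant is universal. It does not depend on the number of jumps, on their distances, or on the way they collide.
\item \emph{Classification.} For every $u_0\in L^2$, we give a necessary and sufficient condition for a curve to be a slow time limit of solutions whose data converge to $u_0$ (Theorem~\ref{thm:class}). Two new phenomena appear: integer multiplicities and an initial layer.
\end{itemize}

The limit is not determined by $u_0$, so we do not select the comparison solution through its initial datum. We select the one whose jumps have the same positions, signs and \emph{extinction times} as those of the scheme. This can be done because, backward in time, the limit system is the gradient-flow of a convex function. The difference of the primitives of the two solutions then satisfies a maximum principle, up to an error of the size of the flux. We absorb this error with barriers built from entropy inequalities, one for each dyadic length scale.

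Several ingredients have precedents. Backward constructions from prescribed vanishing times were used for coarsening models by Lazar and Pemantle~\cite{LP}, and by Eichenberg~\cite{Ei} for the model of~\cite{HNV}. The doubling of the space variable is due to Kruzhkov~\cite{K} (see also~\cite{AC}). Comparison and maximum principles for this scheme and its limits appear in \cite{BNP,GP}. The entropies are those of the viscous regularization of forward-backward equations~\cite{NP}; for lattices see~\cite{HH}.

Section~\ref{sec:not} introduces the scheme and the limit problem. The main results are stated in Section~\ref{sec:main}, and the tools in Section~\ref{sec:tools}. Section~\ref{sec:proofs} contains the proofs.

\section{Notation and definitions}\label{sec:not}

\subsection{Functional spaces}

All norms and scalar products refer to the interval $(0,1)$. Capital letters denote primitives in space, so that $V(x):=\int_0^x v$, and $\bar v:=V(1)$ is the mean of $v$.

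A \emph{step function} is a piecewise constant function with finitely many jumps. We set $J_d(v):=v(d^+)-v(d^-)$. The \emph{pattern} of $v$ is its jump set together with the signs of its jumps. If $\xi$ is a step function and $\bar v=0$, then
\begin{equation}\label{eq:parts}
\langle v,\xi\rangle=-\sum_d J_d(\xi)\,V(d).
\end{equation}

For $n\ge2$, let $PC_n$ be the space of functions with a constant value $v_i$ in each cell $((i-1)/n,i/n)$. Their slopes are $p_i:=n(v_{i+1}-v_i)$ for $1\le i\le n-1$, and $p_0=p_n:=0$. The point $i/n$ is \emph{supercritical} if $|p_i|>1$. We set
\[
M_n(v):=\sum_{i=1}^{n-1}\min\{p_i^2,1\}.
\]
This quantity is at least the number of supercritical points of $v$, and at most the number of its jumps. For sequences we write $\Delta a_i:=a_{i+1}-2a_i+a_{i-1}$.

\subsection{The semidiscrete scheme}

Let $g_i:=g(p_i)$. In the slow time variable, the values $u_i(t)$ of the solution $u_n(t)\in PC_n$ satisfy
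\begin{equation}\label{eq:scheme}
u_i'=n^2(g_i-g_{i-1})\quad(1\le i\le n),\qquad u_n(0)=u_{0n}.
\end{equation}
This is the rescaled problem of~\cite{CG}; the standard time is $nt$. It follows that
\begin{equation}\label{eq:flux}
\partial_tU_n(i/n,t)=n\,g_i,\qquad p_i'=n^3\Delta g_i\qquad(1\le i\le n-1).
\end{equation}
When convenient, we extend $p_i$ and $g_i$ to odd $2n$-periodic sequences. The second equation then holds for every $i\in\Z$.

We use the following known facts (see \cite{GG}, and the summaries in \cite{CG,GP}).

\begin{thmbibl}[Properties of the scheme]\label{thm:known}
Problem \eqref{eq:scheme} has a unique global solution. Its mean is constant, and it tends to its mean as $t\to+\infty$. If $|p_i(s)|\le1$, then $|p_i(t)|\le 1$ for all $t\ge s$. If $u_{0n}$ is nondecreasing in $x$, then so is $u_n(t)$.
\end{thmbibl}

Hence $i/n$ is supercritical exactly during a bounded, possibly empty, interval $[0,\tau_i)$. In this interval $p_i$ has a constant sign $\sigma_i$.

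\subsection{The limit problem}

A \emph{mark} is a triple $(d,\sigma,\tau)\in(0,1)\times\{-1,1\}\times(0,+\infty)$, consisting of a position, a sign and an extinction time. An at most countable family of marks $(d_j,\sigma_j,\tau_j)$, possibly with repetitions, is \emph{admissible} if $\sum_j\tau_j<+\infty$ and marks with the same position have the same sign. We define the multiplicities and their sum by
\[
m_d(t):=\#\{j:\ d_j=d,\ \tau_j>t\},\qquad N(t):=\#\{j:\ \tau_j>t\}.
\]
They are finite for $t>0$.

\begin{defn}[Plateau motions]
A \emph{plateau motion} with a given admissible family of marks is a curve $w\in C^0([0,+\infty);L^2)$ with constant mean and the following two properties.
\begin{enumerate}
\item For every $t>0$, $w(t)$ is a step function with pattern $\{(d_j,\sigma_j):\tau_j>t\}$.
\item Whenever $t>0$ and $m_d(t)>0$, we have
\begin{equation}\label{eq:limit}
\partial_tW(d,t)=\frac{m_d(t)}{J_d(w(t))}.
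\end{equation}
\end{enumerate}
The motion is \emph{finite} if it has finitely many marks, and \emph{simple} if in addition their positions are distinct.
\end{defn}

If $a$ is the height of a plateau between consecutive jumps $d<e$, then \eqref{eq:limit} says that
\[
a'=\frac{1}{e-d}\left(\frac{m_e}{J_e}-\frac{m_d}{J_d}\right),
\]
where a term is omitted when the endpoint is $0$ or $1$. Thus simple motions are exactly the solutions of the limit problem of \cite{BNP,CG}. In particular, every step function is the initial datum of exactly one simple motion \cite[Section~2.4]{CG}.

\begin{prop}[Marks determine the motion]\label{prop:w}
There is exactly one plateau motion with a given admissible family of marks and a given mean. For $0\le s\le t$ it satisfies
\begin{gather}
\|w(t)-\bar w\|_2^2=2\sum_j(\tau_j-t)_+,\label{eq:norm}\\
\|w(t)-w(s)\|_2^2\le2\int_s^tN(r)\,dr.\label{eq:holder}
\end{gather}
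If the motion is finite, properties (1) and (2) hold also at $t=0$.
\end{prop}

\begin{defn}[Shadow]
The \emph{shadow} of a solution $u_n$ of \eqref{eq:scheme} is the simple motion $w_n$ with the same mean as $u_n$, and with marks $(i/n,\sigma_i,\tau_i)$, one for each supercritical point of $u_{0n}$.
\end{defn}

By uniqueness, $w_n(s+\cdot)$ is the shadow of $u_n(s+\cdot)$. We can now recall the result that we extend.

\begin{thmbibl}[{\cite[Theorem~3.1]{CG}}]\label{thm:CG}
Let $D\subseteq(0,1)$ be finite, and let $u_0$ be a step function with jumps in $D$. Assume that $u_{0n}\to u_0$ in $L^2$, and that the supercritical points of $u_{0n}$ are the points $\lceil nd\rceil/n$ with $d\in D$. Then $u_n$ converges in $L^2$, uniformly in $t\ge0$, to the simple motion starting from $u_0$.
\end{thmbibl}

In \cite{CG}, uniform convergence outside the jump cells is then deduced from this statement.

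\section{Main results}\label{sec:main}

Throughout the paper we set $C_0:=350$. Our first theorem has no assumption on the datum.

\begin{thm}[Global-in-time error estimate]\label{thm:main}
Let $n\ge2$ and $u_{0n}\in PC_n$. Let $u_n$ be the solution of \eqref{eq:scheme}, and let $w_n$ be its shadow. Then
\begin{equation}\label{eq:main1}
\sup_{t\ge s}\|u_n(t)-w_n(t)\|_\infty\le C_0\sqrt{\frac{M_n(u_n(s))}{n}}\qquad\forall s\ge0,
\end{equation}
and
\begin{equation}\label{eq:main2}
\|u_n(t)-w_n(t)\|_\infty\le C_0\,\frac{\|u_{0n}\|_2}{\sqrt{nt}}\qquad\forall t>0.
\end{equation}
\end{thm}

For a datum with $k$ jumps, the error is therefore at most $C_0\sqrt{k/n}$ for all $t\ge0$. For data bounded in $L^2$, the limit system becomes accurate as soon as the standard time $nt$ is large. Both estimates are sharp, even in $L^2$.

\begin{prop}[Optimality]\label{prop:sharp}
There is a universal constant $c>0$ with the following property. For every $1\le k\le n/2$ and every $\tau\ge2C_0^2/n$, there is $u_{0n}\in PC_n$ with $k$ jumps such that
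\[
\|u_{0n}\|_2\le3\sqrt{k\tau},\qquad\|u_n(\tau)-w_n(\tau)\|_2\ge c\sqrt{k/n}.
\]
When $k=1$, we also have $\sup_{t\ge\tau}\|u_n(t)-w(t)\|_2\ge c/\sqrt n$ for \emph{every} plateau motion $w$.
\end{prop}

Next we let $n\to+\infty$. We say that $u_n$ \emph{converges to $w$ for positive times} if
\[
\lim_{n\to+\infty}\ \sup_{t\ge T}\|u_n(t)-w(t)\|_2=0\qquad\forall T>0.
\]
We say that a plateau motion $w$ is \emph{compatible} with $u_0\in L^2$ if $\bar w=\bar u_0$ and
\begin{equation}\label{eq:compat}
\sigma_j\int_0^{d_j}\bigl(w(x,0)-u_0(x)\bigr)\,dx\ge0\qquad\text{for every mark of }w.
\end{equation}

\begin{thm}[Classification of slow time limits]\label{thm:class}
Let $u_0\in L^2$.
\begin{enumerate}
\item \emph{(Compactness)} Let $u_{0n}\in PC_n$ be any sequence with $u_{0n}\to u_0$ in $L^2$. Then every subsequence of $\{u_n\}$ has a further subsequence that converges for positive times to a plateau motion compatible with $u_0$.
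\item \emph{(Realization)} For every plateau motion $w$ compatible with $u_0$, there are $u_{0n}\in PC_n$ such that $u_{0n}\to u_0$ in $L^2$ and the whole sequence $u_n$ converges to $w$ for positive times.
\item \emph{(Initial layer)} In both cases, the convergence in $L^2$ is uniform in $t\ge0$ if and only if $w(0)=u_0$.
\end{enumerate}
\end{thm}

The following consequence contains Theorem~\ref{thm:CG}.

\begin{cor}[Boundedly many supercritical points]\label{cor:CG}
Let $u_0$ be a step function, and let $u_{0n}\to u_0$ in $L^2$. Assume that $u_{0n}$ has at most $k$ supercritical points. Then every limit $w$ has at most $k$ marks, and $w(0)=u_0$.

If the mutual distances of these points are also bounded away from zero, then the whole sequence $u_n$ converges in $L^2$, uniformly in $t\ge0$, to the simple motion starting from $u_0$.
\end{cor}

\begin{rmk}
Let $u_0=\sgn(x-1/2)$. For every integer $m\ge1$, the curve $\sqrt{(1-2mt)_+}\,u_0$ is a slow time limit, and the convergence is uniform in $t\ge0$. Theorem~\ref{thm:CG} sees only $m=1$. The zero function is also a limit, with an initial layer.
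\end{rmk}

\section{Fundamental tools}\label{sec:tools}

The error estimate rests on the following result. At each length scale $r$, it bounds the flux by a constant plus the second difference of a function that is small and monotone in time.

\begin{prop}[Barriers]\label{prop:barrier}
Let $u_n$ solve \eqref{eq:scheme}, with $M:=M_n(u_{0n})>0$. Let $1\le r\le n$ be an integer, and let $\lambda:=\sqrt{M/r}$. Then there are functions $B_i\in C^1([0,+\infty))$, $2n$-periodic in $i\in\Z$, such that
\begin{equation}\label{eq:barrier}
-23\lambda r^2\le B_i\le0,\qquad B_i'\ge0,\qquad\Delta B_i\ge|g_i|-\tfrac72\lambda.
\end{equation}
\end{prop}

The second tool allows us to pass to the limit in the shadows. In lists of marks we admit dummy entries with extinction time $0$, which have no effect on the motion.

\begin{prop}[Dependence on the marks]\label{prop:stab}
Let $w$ be a finite motion with marks $(d_j,\sigma_j,\tau_j)_{j\le k}$, and let $w_h$ be simple motions with marks $(d_{j,h},\sigma_{j,h},\tau_{j,h})_{j\le k}$. Assume that, as $h\to+\infty$, we have $\bar w_h\to\bar w$, $\tau_{j,h}\to\tau_j$ for every $j$, and $(d_{j,h},\sigma_{j,h})\to(d_j,\sigma_j)$ whenever $\tau_j>0$. Then
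\[
\lim_{h\to+\infty}\ \sup_{t\ge0}\|w_h(t)-w(t)\|_2=0.
\]
\end{prop}

The last two tools serve for the realization. The first one is a converse of Theorem~\ref{thm:main}.

\begin{prop}[Simple motions are shadows]\label{prop:onto}
Let $w$ be a simple motion with $k$ marks, all at points of the form $i/n$. Then $w$ is the shadow of a solution $u_n$ whose datum has the same pattern as $w(0)$. In particular, $\|u_n(t)-w(t)\|_\infty\le C_0\sqrt{k/n}$ for all $t\ge0$.
\end{prop}

\begin{prop}[Construction of the initial layer]\label{prop:layer}
Let $w$ be a plateau motion compatible with $u_0\in L^2$. For every $\varepsilon>0$ there is a finite motion $v$ such that
\[
\|v(0)-u_0\|_2\le\varepsilon,\qquad\sup_{t\ge\varepsilon}\|v(t)-w(t)\|_2\le\varepsilon.
\]
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Basic estimates}

\begin{lemma}[Dissipation]\label{lem:diss}
Let $u_n$ solve \eqref{eq:scheme}.
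\begin{enumerate}
\item The norm $\|u_n(t)\|_2$ is nonincreasing, and
\[
\sum_i\tau_i\le\int_0^{+\infty}M_n(u_n(t))\,dt\le\|u_{0n}\|_2^2.
\]
\item For every $\Lambda\ge1$, the set of times at which $u_n(t)$ has a jump of size at least $4\Lambda$ has measure at most $2\int_0^1(|u_{0n}|-\Lambda)_+^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every convex function $\Psi$ of class $C^1$, summation by parts gives
\[
-\frac{d}{dt}\int_0^1\Psi(u_n)=\sum_{i=1}^{n-1}n g_i\,\bigl(\Psi'(u_{i+1})-\Psi'(u_i)\bigr),
\]
and all terms are nonnegative. For $\Psi(y)=y^2$, the $i$-th term is $2g_ip_i\ge\min\{p_i^2,1\}$. This proves (1).

Now let $\Psi(y)=(|y|-\Lambda)_+^2$. If $J:=|u_{i+1}-u_i|\ge4\Lambda$, then
\[
|\Psi'(u_{i+1})-\Psi'(u_i)|\ge2(J-2\Lambda)\ge J,
\]
so the $i$-th term is at least $g_ip_i\ge1/2$. This proves (2).
\end{proof}

\begin{lemma}[Backward stability]\label{lem:back}
Let $v$ and $\tilde v$ be $C^1$ curves of step functions, with constant means and with the same fixed pattern. At each jump $d$ set
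\[
\mu_d:=J_d(v)\,\partial_tV(d),\qquad\tilde\mu_d:=J_d(\tilde v)\,\partial_t\tilde V(d),
\]
and assume that these numbers are nonnegative. Then
\[
\frac{d}{dt}\|v-\tilde v\|_2^2\ge-2\sum_d|\mu_d-\tilde\mu_d|.
\]
\end{lemma}

\begin{proof}
Let $\theta_d:=J_d(\tilde v)/J_d(v)>0$. By \eqref{eq:parts}, the derivative equals
\[
-2\sum_d\Bigl(\mu_d+\tilde\mu_d-\mu_d\theta_d-\frac{\tilde\mu_d}{\theta_d}\Bigr)
\ge-2\sum_d\bigl(\sqrt{\mu_d}-\sqrt{\tilde\mu_d}\bigr)^2
\ge-2\sum_d|\mu_d-\tilde\mu_d|.\qedhere
\]
\end{proof}

\subsection{The limit problem backward in time}

\subsubsection*{Proof of Proposition~\ref{prop:w}}

We use a classical result \cite[Th\'eor\`eme~3.2]{Br}. Let $\Phi$ be a proper, convex, lower semicontinuous function on a Hilbert space. Then every point in the closure of its domain is the starting point of a continuous curve $v(s)$ that is locally Lipschitz and lies in the domain for $s>0$, and solves $v'\in-\partial\Phi(v)$ almost everywhere.

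\paragraph{\textmd{\emph{Existence}}}
Extinction times can accumulate only at $0$. We set $w(t)=\bar w$ from the largest one onward, and we proceed backward.

Assume that $w$ is defined from an extinction time $b$ onward. Let $a$ be the preceding extinction time, or $0$ if there is none. In $[a,b)$ the multiplicities $m_d$ and the required pattern $(D,\sigma)$ are constant. Let $X_D\subseteq L^2$ be the finite dimensional space of step functions with jumps in $D$. On the open cone of functions with pattern $(D,\sigma)$ we set
\[
\Phi(v):=-\sum_{d\in D}m_d\log\bigl(\sigma_dJ_d(v)\bigr),
\]
and we set $\Phi=+\infty$ in the rest of $X_D$. This function is convex and lower semicontinuous, and it is smooth in the cone.

The point $w(b)$ lies in the closure of the cone. Let $v(s)$ be the gradient-flow starting from it, and set $w(t):=v(b-t)$ for $t\in[a,b)$. Then $w(t)$ has the required pattern, and
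\begin{equation}\label{eq:weak}
\langle w',\xi\rangle=-\sum_{d\in D}m_d\frac{J_d(\xi)}{J_d(w)}\qquad\forall\xi\in X_D.
\end{equation}
The choice $\xi=1$ shows that the mean is constant. The choice $\xi=\mathbf 1_{(0,d)}$ gives \eqref{eq:limit} outside the extinction times. Equation \eqref{eq:limit} extends to these times, as a right derivative when $m_d$ drops and as a two-sided derivative otherwise, and it is always understood in this sense.

This defines $w$ in $(0,+\infty)$, and in $[0,+\infty)$ if the family is finite.

\paragraph{\textmd{\emph{Estimates and uniqueness}}}
Taking $\xi=w-\bar w$ in \eqref{eq:weak}, we obtain $\frac{d}{dt}\|w-\bar w\|_2^2=-2N$. This gives \eqref{eq:norm}.

For $r<t$, every jump of $w(t)$ is a jump of $w(r)$ with the same sign. Hence
\[
\frac{d}{dr}\|w(r)-w(t)\|_2^2=-2\sum_dm_d(r)\left(1-\frac{J_d(w(t))}{J_d(w(r))}\right)\ge-2N(r),
\]
which gives \eqref{eq:holder}. Since $N$ is integrable, $w$ extends continuously to $t=0$.

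Finally, two motions with the same marks and mean coincide for large $t$. By Lemma~\ref{lem:back} their distance is nondecreasing, so they coincide for all $t$.\qed

\subsubsection*{Proof of Proposition~\ref{prop:stab}}

Let $H_d:=\mathbf 1_{(d,1)}-(1-d)$, which depends continuously on $d$ in $L^2$. Consider an interval $[a,b]\subseteq(0,+\infty)$ that contains no $\tau_j$. For $t\in[a,b]$ set
\[
\tilde w_h(t):=\bar w+\sum_{j:\,\tau_j>b}\frac{J_{d_j}(w(t))}{m_{d_j}(t)}\,H_{d_{j,h}}.
\]
With $d_j$ in place of $d_{j,h}$, this formula gives $w(t)$. Hence $\tilde w_h\to w$ in $C^1([a,b];L^2)$.

For large $h$, the curves $w_h$ and $\tilde w_h$ have the same pattern in $[a,b]$. In the notation of Lemma~\ref{lem:back}, the numbers $\mu$ of $w_h$ are equal to $1$. The numbers $\tilde\mu$ of $\tilde w_h$ tend uniformly to
\[
\frac{J_{d_j}(w)}{m_{d_j}}\,\partial_tW(d_j)=1.
\]
Therefore
\begin{equation}\label{eq:ab}
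\sup_{t\in[a,b]}\|w_h(t)-w(t)\|_2\le\|w_h(b)-w(b)\|_2+o(1).
\end{equation}

Now remove from $[0,+\infty)$ the open $\delta$-neighborhoods of $0,\tau_1,\dots,\tau_k$, with $\delta$ small. In the unbounded remaining component, both motions are equal to their means when $h$ is large. In the bounded components we have \eqref{eq:ab}. In each removed interval, both motions vary by at most $\sqrt{4k\delta}$, because of \eqref{eq:holder}. Going backward through these intervals, we find
\[
\limsup_{h\to+\infty}\ \sup_{t\ge0}\|w_h(t)-w(t)\|_2\le2(k+1)\sqrt{4k\delta}.
\]
Since $\delta$ is arbitrary, the proof is complete.\qed

\subsection{Barriers and the error estimate}

\subsubsection*{Proof of Proposition~\ref{prop:barrier}}

\paragraph{\textmd{\emph{Entropies}}}
For $a>0$, let $G_a$ be the odd continuous function that is equal to $0$ in $[0,a]$, equal to $1$ in $[2a,+\infty)$, and affine in between. We define two even nonnegative functions by
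\[
\Gamma_a(y):=\int_0^yG_a(s)\,ds,\qquad\eta_a(p):=\int_0^pG_a(g(s))\,ds.
\]
The function $\Gamma_a$ is convex, and $(|y|-2a)_+\le\Gamma_a(y)\le(|y|-a)_+$. Since $g'\le1$, we have $\Gamma_a(g(p))\le\eta_a(p)$. Moreover, $G_a(g(s))$ vanishes unless $a<|s|<1/a$. It follows that
\begin{equation}\label{eq:eta}
|g(p)|-2a\le\eta_a(p)\le\frac{\min\{p^2,1\}}{a}.
\end{equation}

From \eqref{eq:flux} and the convexity of $\Gamma_a$ we obtain
\begin{equation}\label{eq:entropy}
\frac{d}{dt}\eta_a(p_i)=n^3G_a(g_i)\,\Delta g_i\le n^3\Delta\bigl[\Gamma_a(g)\bigr]_i\qquad\forall i\in\Z.
\end{equation}
Let $S_a(t):=\sum_{i=1}^{n-1}\eta_a(p_i(t))$. We sum the equality in \eqref{eq:entropy} by parts, and we use that $G_a$ is nondecreasing and $(1/a)$-Lipschitz. We get
\begin{equation}\label{eq:Sa}
-S_a'\ge n^3a\sum_{i=1}^n\bigl(G_a(g_i)-G_a(g_{i-1})\bigr)^2.
\end{equation}
Together with \eqref{eq:eta}, this shows that $0\le S_a(t)\le M/a$ for all $t\ge0$.

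\paragraph{\textmd{\emph{Large fluxes last for a short time}}}
If $|g_i|>a$, then $\eta_{a/4}(p_i)>a/2$ by \eqref{eq:eta}. Since $S_{a/4}\le4M/a$, at any time there are at most $8M/a^2$ such indices in $\{1,\dots,n-1\}$.

Let $\gamma(t):=\max_i|g_i(t)|$, and assume that $\gamma(t)\ge2a$. The sequence $G_a(g_0),\dots,G_a(g_n)$ vanishes at both ends and takes a value $\pm1$, so its total variation is at least $2$. It has at most $16M/a^2$ nonzero increments. By the Cauchy-Schwarz inequality and \eqref{eq:Sa},
\[
-S_a'(t)\ge\frac{n^3a^3}{4M}.
\]
Thus the set $\{t:\gamma(t)\ge2a\}$ has measure at most $4M^2/(n^3a^4)$, for every $a>0$. Setting $y=2a$ and recalling that $M=\lambda^2r$, we deduce that
\begin{equation}\label{eq:odometer}
n^3\int_0^{+\infty}\Gamma_\lambda(g_i)\,dt
\le n^3\int_0^{+\infty}(\gamma-\lambda)_+\,dt
\le\int_\lambda^{+\infty}\frac{64M^2}{y^4}\,dy\le22\lambda r^2.
\end{equation}

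\paragraph{\textmd{\emph{Construction of the barrier}}}
Let $e_i:=\eta_\lambda(p_i(0))$. This sequence is even and $2n$-periodic, and its sum over a period is $2S_\lambda(0)$. Since $2r+1\le2n+1$, we have
\[
\sum_{|l|\le r}e_{i+l}\le3S_\lambda(0)\le3\lambda r.
\]
We set
\[
\kappa_l:=\frac{(r-|l|)(r-|l|+1)}{4r+2}\quad\text{for }|l|\le r,\qquad\kappa_l:=0\quad\text{otherwise}.
\]
Then $0\le\kappa_l\le r/3$ and $\Delta\kappa=(2r+1)^{-1}\mathbf 1_{\{|l|\le r\}}-\mathbf 1_{\{l=0\}}$. Finally we define
\[
B_i(t):=n^3\int_0^t\Gamma_\lambda(g_i(s))\,ds-22\lambda r^2-\sum_l\kappa_le_{i+l}.
\]
The last sum lies in $[0,\lambda r^2]$. Together with \eqref{eq:odometer}, this gives the first two properties in \eqref{eq:barrier}. For the third one, \eqref{eq:entropy} and \eqref{eq:eta} yield
\[
\Delta B_i(t)\ge\bigl(\eta_\lambda(p_i(t))-e_i\bigr)+e_i-\frac{3\lambda r}{2r+1}
\ge|g_i(t)|-2\lambda-\frac32\lambda.\qquad\qed
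\]

\subsubsection*{Proof of Theorem~\ref{thm:main}}

It is enough to prove \eqref{eq:main1} for $s=0$. The general case follows by a time translation. Then \eqref{eq:main2} follows because, by Lemma~\ref{lem:diss}, there is $s\in[0,t]$ with $M_n(u_n(s))\le\|u_{0n}\|_2^2/t$. We can assume that $M:=M_n(u_{0n})>0$, since otherwise $u_n=w_n$ is constant.

Let $q_i$ be the slopes of $w_n(t)\in PC_n$, and set
\[
E_i(t):=n^2\bigl(U_n(i/n,t)-W_n(i/n,t)\bigr)\qquad(0\le i\le n).
\]
We have $E_0=E_n=0$, and we extend $E_i$ and $q_i$ to odd $2n$-periodic sequences. Then $\Delta E_i=p_i-q_i$ for all $i\in\Z$, and $E_i(t)\to0$ as $t\to+\infty$. In the $i$-th cell we have
\begin{equation}\label{eq:Ediff}
n(u_n-w_n)=E_i-E_{i-1}.
\end{equation}

\paragraph{\textmd{\emph{A sign condition}}}
We claim that, for all $i\in\Z$ and $t\ge0$,
\begin{equation}\label{eq:sign}
\Delta E_i<-2|g_i|\ \Longrightarrow\ E_i'>0,\qquad\qquad
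\Delta E_i>2|g_i|\ \Longrightarrow\ E_i'<0.
\end{equation}

If $|p_i|\le1$, then $q_i=0$ by the definition of the shadow. Hence $|\Delta E_i|=|p_i|\le2|g_i|$, and there is nothing to prove.

If $|p_i|>1$, then $q_i$ and $g_i$ are nonzero and have the same sign. By \eqref{eq:flux} and \eqref{eq:limit}, $E_i$ is differentiable at $t$ and
\[
E_i'=n^3\left(g_i-\frac1{q_i}\right).
\]
Moreover, $|1/g_i-p_i|=1/|p_i|\le2|g_i|$. Thus $\Delta E_i<-2|g_i|$ implies
\[
q_i>p_i+2|g_i|\ge\frac1{g_i},
\]
hence $1/q_i<g_i$ and $E_i'>0$. The other implication is symmetric.

\paragraph{\textmd{\emph{Doubling of the variable}}}
For every positive integer $r$ we set
\[
\Omega(r):=\sup\{E_{j+r}(t)-E_j(t):\ j\in\Z,\ t\ge0\}\in[0,+\infty).
\]
We claim that, if $1\le r\le n$ and $r<R\le3r$, then
\begin{equation}\label{eq:step}
\frac{\Omega(r)}{r}\le\frac{\Omega(R)}{R}+100\sqrt{Mr}.
\end{equation}
Let $\lambda$ and $B_i$ be given by Proposition~\ref{prop:barrier}. For $0\le i-j\le R$ and $t\ge0$, consider
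\[
F(i,j,t):=E_i-E_j+2B_i+2B_j-\frac{i-j}{R}\,\Omega(R)-4\lambda(i-j)(R-i+j).
\]
Since $B\le0$, we have $F\le0$ when $i-j\in\{0,R\}$, and $\limsup_{t\to+\infty}F\le0$ for every $(i,j)$.

Assume that $F$ is positive somewhere. By periodicity it has a positive maximum, attained at a point $(i,j,t)$ with $0<i-j<R$. At this point the second differences in $i$ and in $j$ are nonpositive, namely
\[
\Delta E_i+2\Delta B_i+8\lambda\le0,\qquad-\Delta E_j+2\Delta B_j+8\lambda\le0.
\]
By \eqref{eq:barrier}, we deduce that $\Delta E_i\le-2|g_i|-\lambda$ and $\Delta E_j\ge2|g_j|+\lambda$. From \eqref{eq:sign} we obtain $E_i'>0>E_j'$. Since $B'\ge0$, it follows that $\partial_tF>0$. This is impossible at a maximum over $t\ge0$, even if $t=0$.

Therefore $F\le0$ everywhere. Taking $i-j=r$, we get
\[
\Omega(r)\le\frac rR\,\Omega(R)+92\lambda r^2+4\lambda r(R-r)\le\frac rR\,\Omega(R)+100\lambda r^2,
\]
which is \eqref{eq:step} because $\lambda r=\sqrt{Mr}$.

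\paragraph{\textmd{\emph{Summation over the scales}}}
Let $r_0:=2n$ and $r_{h+1}:=\lfloor r_h/2\rfloor$, and stop when the value $1$ is reached. We have $r_{h+1}<r_h\le3r_{h+1}$ and $r_h\le2^{1-h}n$. Moreover, $\Omega(r_0)=0$ by periodicity. Summing \eqref{eq:step}, we obtain
\[
\Omega(1)\le\frac{100\sqrt{Mn}}{1-2^{-1/2}}\le350\sqrt{Mn}.
\]
By \eqref{eq:Ediff}, this means that $u_n-w_n\le C_0\sqrt{M/n}$ for all $x$ and $t$. The same argument applied to $-u_n$ gives the lower bound.\qed

\subsection{Realization of plateau motions}

\subsubsection*{Proof of Proposition~\ref{prop:onto}}

Let $X$ be the affine space of step functions that have mean $\bar w$ and jump only at jump points of $w(0)$. For $v\in X$, let $S(v)$ be the initial value of the shadow of the solution with datum $v$. Then $S(v)\in X$. Since $M_n(v)\le k$, estimate \eqref{eq:main1} gives
\[
\|S(v)-v\|_\infty\le\delta:=C_0\sqrt{k/n}.
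\]

We show that $S$ is continuous. First we observe that $|p_i|$ cannot be equal to $1$ during a time interval. Indeed, if $p_i\equiv1$, then $\Delta g_i\equiv0$. Since $g$ attains its maximum only at $1$, this forces $p_{i-1}\equiv1$. Iterating, we contradict $p_0=0$. The case $p_i\equiv-1$ is symmetric.

Thus $|p_i(t)|>1$ for $t<\tau_i$, while $|p_i(t)|<1$ at times $t>\tau_i$ arbitrarily close to $\tau_i$. Both conditions are open with respect to the datum. Hence $\tau_i$ is continuous in $v$, and $\sigma_i$ is locally constant where $\tau_i>0$. By Proposition~\ref{prop:stab}, $S$ is continuous.

The map $v\mapsto w(0)+v-S(v)$ sends the set $\{v\in X:\|v-w(0)\|_\infty\le\delta\}$ into itself. By Brouwer's theorem there is $v$ with $S(v)=w(0)$. A simple motion is determined by its initial datum, so the shadow of the solution with datum $v$ is $w$. In particular, $v$ has the same pattern as $w(0)$.\qed

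\subsubsection*{Elementary moves}

Let $v$ and $z$ be step functions with the same mean. We write $v\triangleright z$ if the following two conditions hold:
\begin{itemize}
\item every jump of $z$ is a jump of $v$ with the same sign;
\item $y_d:=\sigma_d\bigl(Z(d)-V(d)\bigr)\ge0$ at every jump $d$ of $v$, where $\sigma_d:=\sgn J_d(v)$.
\end{itemize}
The next lemma shows that large multiplicities perform such a move, approximately, in a short time.

\begin{lemma}[Fast moves]\label{lem:move}
Let $v\triangleright z$, and let $w$ be a finite motion such that $w(0)$ has the same mean and pattern as $z$. For every $\varepsilon>0$ there are $\theta\in(0,\varepsilon]$ and a finite motion $\hat w$ such that $\hat w(\theta+\cdot)=w$, the function $\hat w(0)$ has the same pattern as $v$, and
\[
\|\hat w(0)-v\|_2\le\|w(0)-z\|_2+\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $D$ be the jump set of $v$, and let $v_s:=z+s(v-z)$. For $s\in(0,1]$, the function $v_s$ has the same pattern as $v$. Each function $s\mapsto|J_d(v_s)|$ is affine and nonnegative in $[0,1]$, and positive at $s=1$. Hence there is $L\ge0$ such that $e^{Ls}|J_d(v_s)|$ is nondecreasing in $[0,1]$ for every $d\in D$.

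Given $K>0$, let $s(t)$ solve $s'=-Ke^{Ls}$ with $s(0)=1$. It reaches $0$ at a time $\theta\le1/K$. For the curve $\tilde v(t):=v_{s(t)}$, the quantities
\[
\tilde\mu_d(t):=J_d(\tilde v)\,\partial_t\tilde V(d)=Ky_d\,e^{Ls(t)}|J_d(v_{s(t)})|
\]
are continuous, nonnegative and nonincreasing in $[0,\theta]$.

Let $k$ be the number of marks of $w$, and let $m_d$ be its multiplicities. For $d\in D$ we set
\[
\hat m_d(t):=\lceil\tilde\mu_d(t)\rceil+k+1\quad\text{if }t<\theta,\qquad
\hat m_d(t):=m_d(t-\theta)\quad\text{if }t\ge\theta.
\]
These functions are integer valued, nonincreasing, right-continuous and eventually zero. So they are the multiplicities of a finite admissible family with signs $\sigma_d$. Let $\hat w$ be the corresponding motion with mean $\bar w$. By uniqueness, $\hat w(\theta+\cdot)=w$.

In $[0,\theta)$, the curves $\hat w$ and $\tilde v$ have the same pattern, and $|\hat m_d-\tilde\mu_d|\le k+2$. Lemma~\ref{lem:back} gives
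\[
\|\hat w(0)-v\|_2^2\le\|w(0)-z\|_2^2+\frac{2(k+2)|D|}{K}.
\]
It remains to take $K$ large.
\end{proof}

\begin{lemma}[Chains of moves]\label{lem:chain}
Let $u_0\in L^2$, and let $z$ be a step function with the same mean. Assume that $z$ has jumps at $d_1,\dots,d_k$ with signs $\sigma_j$, and that
\[
c_j:=\sigma_j\bigl(Z(d_j)-U_0(d_j)\bigr)\ge0\qquad(1\le j\le k).
\]
Then for every $\varepsilon>0$ there is a finite chain $v_0\triangleright v_1\triangleright\dots\triangleright v_h=z$ with $\|v_0-u_0\|_2\le\varepsilon$.
\end{lemma}

\begin{proof}
We describe step functions through their primitives. These are affine between consecutive nodes, and they take the values $0$ and $U_0(1)$ at the endpoints.

Let $\rho>0$ be small, and let $d_j$ be a node where the value is $U_0(d_j)$. To \emph{protect} $d_j$ means to insert the two nodes $d_j\pm\rho$, both with value $U_0(d_j)+\sigma_j\rho^{2/3}$. In the two intervals of length $\rho$, which we call spikes, the slopes have size $\rho^{-1/3}$. In the adjacent intervals the slopes change by $O(\rho^{2/3})$. So, for small $\rho$, the resulting step function has a jump of sign $\sigma_j$ at $d_j$, and jumps of sign $-\sigma_j$ at $d_j\pm\rho$. The change in $L^2$ tends to $0$ with $\rho$.

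\emph{Flattening.} We interpolate $U_0$ on a partition that contains all the $d_j$, so fine that the derivative of the interpolant is within $\varepsilon/2$ of $u_0$. Then we protect all the $d_j$, and we call $V_0$ the result. For small $\rho$ we have $\|v_0-u_0\|_2\le\varepsilon$, and $|v_0|\le K<\rho^{-1/3}$ outside the spikes, with $K$ independent of $\rho$.

Suppose that the current function $v$ has a jump at a point $d$ different from all the $d_j$ and $d_j\pm\rho$. We move $V(d)$ in the direction of the sign of this jump, keeping $V$ fixed at the other jump points, until some jump vanishes. This is an elementary move. The two plateaus adjacent to $d$ approach each other, so the bound $K$ is preserved, and the jumps at $d_j$ and $d_j\pm\rho$ survive. After finitely many moves they are the only jumps left. If $k=0$, we have reached $z$.

\emph{Truncation.} For $0\le c\le\max_jc_j$, let $V^c$ have nodes $d_j$ and values
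\[
V^c(d_j):=Z(d_j)-\sigma_j\min\{c,c_j\}.
\]
If $c\ge c_j$, then $V^c(d_j)=U_0(d_j)$. If $c\le c_j$, then $\sigma_j(Z-V^c)$ attains its maximum value $c$ at $d_j$. Hence
\begin{equation}\label{eq:trunc}
\sigma_jJ_{d_j}(v^c)\ge|J_{d_j}(z)|>0\qquad\text{whenever }c\le c_j.
\end{equation}
For small $\rho$, uniformly in $c$, this jump keeps its sign when other nodes are protected.

At the end of the flattening we are at $V^c$ with $c=\max_jc_j$, and all nodes are protected. We now alternate two operations.
\begin{itemize}
\item We remove the protection from the nodes with $c_j=c$. The jumps at $d_j\pm\rho$ vanish. The values at these points go from $U_0(d_j)+\sigma_j\rho^{2/3}$ to $U_0(d_j)+O(\rho)$, so they move in the direction $-\sigma_j$, which is the sign of those jumps. The other nodes do not move.
\item If $c>0$, we lower $c$ to the next element of $\{0,c_1,\dots,c_k\}$. The value at each unprotected node $d_j$ moves in the direction $\sigma_j$. The other nodes do not move.
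\end{itemize}
By \eqref{eq:trunc}, all remaining jumps keep their signs, so both operations are elementary moves. We end with $c=0$ and no protected node, that is, at $Z$.
\end{proof}

\subsubsection*{Proof of Proposition~\ref{prop:layer}}

Choose $\delta\in(0,\varepsilon]$ such that $2\int_0^\delta N\le\varepsilon^2$, and let $z:=w(\delta)$. By \eqref{eq:limit}, the function $\sigma_jW(d_j,\cdot)$ is increasing in $[0,\tau_j)$. Hence \eqref{eq:compat} implies that $z$ satisfies the assumptions of Lemma~\ref{lem:chain}. Take a chain $v_0\triangleright\dots\triangleright v_h=z$ with $\|v_0-u_0\|_2\le\varepsilon/2$.

We start from the finite motion $w(\delta+\cdot)$, and we apply Lemma~\ref{lem:move} to the $h$ moves in reverse order. We obtain a finite motion $v$ and $\theta\le\delta$ such that
\[
v(\theta+\cdot)=w(\delta+\cdot),\qquad\|v(0)-v_0\|_2\le\varepsilon/2.
\]
For $t\ge\varepsilon$ we have $v(t)=w(t+\delta-\theta)$. Since $N$ is nonincreasing, \eqref{eq:holder} gives $\|v(t)-w(t)\|_2\le\varepsilon$.\qed

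\subsection{Proof of the remaining main results}

\subsubsection*{Proof of Theorem~\ref{thm:class}}

\paragraph{\textmd{\emph{Compactness}}}
Let $K:=\sup_n\|u_{0n}\|_2^2$. We list the marks $(d_{j,n},\sigma_{j,n},\tau_{j,n})$ of the shadow $w_n$ by nonincreasing extinction time, and we complete the list with dummy entries. By Lemma~\ref{lem:diss} we have $\sum_j\tau_{j,n}\le K$, hence $\tau_{j,n}\le K/j$. Along a diagonal subsequence, for every $j$,
\[
(d_{j,n},\sigma_{j,n},\tau_{j,n})\to(d_j,\sigma_j,\tau_j)\in[0,1]\times\{-1,1\}\times[0,K],
\]
and $\sum_j\tau_j\le K$ by Fatou's lemma.

We claim that the triples with $\tau_j>0$ form an admissible family. Fix $b>0$. Since $u_{0n}$ converges in $L^2$, there is $\Lambda\ge1$ such that $2\int_0^1(|u_{0n}|-\Lambda)_+^2\le b/2$ for every $n$. Let $\tau_j>b$, and let $n$ be large. Then $d_{j,n}$ is supercritical during $[0,b]$, and \eqref{eq:flux} gives
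\[
\sigma_j\,\partial_tU_n(d_{j,n},t)\ge\frac{1}{2|J_{d_{j,n}}(u_n(t))|}\qquad\forall t\in[0,b].
\]
By Lemma~\ref{lem:diss}, the right-hand side is at least $1/(8\Lambda)$ for a set of times of measure at least $b/2$. Setting $Y_n(x):=U_n(x,b)-U_n(x,0)$, we deduce that
\begin{equation}\label{eq:Yn}
\sigma_jY_n(d_{j,n})\ge\frac{b}{16\Lambda}.
\end{equation}
The functions $Y_n$ vanish at $0$ and $1$, and they are equicontinuous because $\|Y_n'\|_2\le2\sqrt K$. Therefore $d_j\in(0,1)$, and two triples with extinction times larger than $b$ and opposite signs have different positions. Since $b$ is arbitrary, the claim follows.

Let $w$ be the motion with these marks and with mean $\bar u_0$. Fix $T>0$. Only the indices $j\le K/T$ can have $\tau_{j,n}>T$, so Proposition~\ref{prop:stab} applies to $w_n(T+\cdot)$ and $w(T+\cdot)$. Together with \eqref{eq:main2}, it shows that $u_n$ converges to $w$ for positive times.

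Finally, \eqref{eq:Yn} gives $\sigma_j(W(d_j,b)-U_0(d_j))\ge0$ for every $b\in(0,\tau_j)$. Letting $b\to0$, we obtain \eqref{eq:compat}.

\paragraph{\textmd{\emph{Realization}}}
For every positive integer $h$, let $v^h$ be the finite motion provided by Proposition~\ref{prop:layer} with $\varepsilon=1/h$. For large $n$, we move its marks to distinct points of the form $i/n$, which converge to the original positions as $n\to+\infty$. By Proposition~\ref{prop:onto}, the resulting simple motions are the shadows of solutions $u_n^h$. By Propositions~\ref{prop:onto} and~\ref{prop:stab},
\[
\lim_{n\to+\infty}\ \sup_{t\ge0}\|u_n^h(t)-v^h(t)\|_2=0.
\]
Choose $h=h(n)\to+\infty$ so slowly that this supremum still tends to $0$. The solutions $u_n^{h(n)}$ have the required properties.

\paragraph{\textmd{\emph{Initial layer}}}
Uniform convergence clearly implies $w(0)=u_0$. Conversely, assume that $w(0)=u_0$, and fix $T>0$. Every jump of $w_n(T)$ is a supercritical point of $u_n(t)$ for all $t\le T$, with the same sign. Hence
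\[
\frac{d}{dt}\langle u_n(t),w_n(T)\rangle=-\sum_ing_i(t)\,J_{i/n}(w_n(T))\le0\qquad\forall t\in[0,T].
\]
It follows that
\[
\sup_{t\le T}\|u_n(t)-w_n(T)\|_2^2\le\|u_{0n}\|_2^2-2\langle u_n(T),w_n(T)\rangle+\|w_n(T)\|_2^2.
\]
Both $u_n(T)$ and $w_n(T)$ tend to $w(T)$, so the right-hand side tends to $\|u_0\|_2^2-\|w(T)\|_2^2$. This number, as well as $\sup_{t\le T}\|w(t)-w(T)\|_2$, tends to $0$ as $T\to0$. Therefore the convergence is uniform in $t\ge0$.\qed

\subsubsection*{Proof of Corollary~\ref{cor:CG}}

We pass to a subsequence as in the previous proof, along which all the supercritical points of $u_{0n}$ also converge. The limit $w$ has at most $k$ marks.

The supercritical points of $u_{0n}$ divide $(0,1)$ into at most $k+1$ blocks. Let $P_n$ be the orthogonal projection that averages over these blocks, and let $r_n(t):=u_n(t)-P_nu_n(t)$. Between consecutive limits of these points, $u_0$ is both Lipschitz continuous and a step function, hence it is constant. It follows that $\|r_n(0)\|_2\to0$.

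In each block, $r_n(t)$ has zero mean and slopes bounded by $1$. Hence $H:=\|r_n(t)\|_\infty\le1$, and $|r_n(t)|\ge H/2$ in a set of measure at least $H/2$. This gives
\begin{equation}\label{eq:interp}
\|r_n(t)\|_\infty\le2\|r_n(t)\|_2^{2/3}.
\end{equation}
By \eqref{eq:parts} and \eqref{eq:flux}, and since $|g|\le1/2$, we have
\[
\frac{d}{dt}\|r_n\|_2^2=-2\sum_ing_i\,J_{i/n}(r_n)\le-\bigl(M_n(u_n)-k\bigr)_++2kn\|r_n\|_\infty.
\]
Let $s_n:=\|r_n(0)\|_2+1/n$. In the interval $[0,s_n/n]$ we obtain $\|r_n\|_2^2\le s_n^2+2ks_n$. By \eqref{eq:interp}, the maximum $H_n$ of $\|r_n\|_\infty$ in this interval tends to $0$. Integrating the same inequality again, we find $t_n\in[0,s_n/n]$ such that
\[
\frac{M_n(u_n(t_n))}{n}\le\frac kn+s_n+2kH_n\to0.
\]

By \eqref{eq:flux} we have $\|U_n(\cdot,t_n)-U_n(\cdot,0)\|_\infty\le s_n/2$, so $u_n(t_n)\to u_0$ weakly in $L^2$. The convergence is strong because $\|u_n(t_n)\|_2\le\|u_{0n}\|_2$. By \eqref{eq:main1}, also $w_n(t_n)\to u_0$. Now \eqref{eq:holder} for $w_n$ gives, in the limit,
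\[
\|w(T)-u_0\|_2^2\le2kT\qquad\forall T>0.
\]
Hence $w(0)=u_0$.

If the supercritical points stay apart, the marks of $w$ have distinct positions. Then $w$ is the simple motion starting from $u_0$, whatever the subsequence. The conclusion follows from statement~(3) of Theorem~\ref{thm:class}.\qed

\subsubsection*{Proof of Proposition~\ref{prop:sharp}}

Let $\delta:=C_0\sqrt{k/n}$ and $\theta:=2C_0^2/n$. Choose $k$ points of the form $i/n$ in $[1/4,3/4]$. Let $w_n$ be the simple motion with zero mean and with marks at these points, all with sign $+1$ and extinction time $\tau$. By \eqref{eq:norm},
\[
\|w_n(t)\|_2^2=2k(\tau-t)_+.
\]
By Proposition~\ref{prop:onto}, $w_n$ is the shadow of a solution $u_n$ whose datum is nondecreasing and has $k$ jumps, and $\|u_n(t)-w_n(t)\|_\infty\le\delta$ for all $t\geq0$. In particular, $\|u_{0n}\|_2\le\sqrt{2k\tau}+\delta\le3\sqrt{k\tau}$.

For step functions we consider the linear functional
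\[
\ell(v):=-\pi\int_0^1v(x)\cos(\pi x)\,dx=\sum_dJ_d(v)\sin(\pi d).
\]
It vanishes on constants, and it satisfies $|\ell(v)|\le2\|v\|_\infty$ and $|\ell(v)|\le\pi\|v\|_2$.

At time $\tau-\theta$ we have $\|w_n\|_2=2\delta$. So the jumps of $w_n$ add up to at least $4\delta$, and $\ell(w_n)\ge2\sqrt2\,\delta$. It follows that $\ell(u_n(\tau-\theta))\ge\delta/2$. By Theorem~\ref{thm:known} we have $0\le g_i\le p_i$ for $1\le i\le n-1$, hence
\[
\frac{d}{dt}\ell(u_n)=-4n^2\sin^2\Bigl(\frac{\pi}{2n}\Bigr)\sum_{i=1}^{n-1}g_i\sin\frac{\pi i}{n}\ge-\pi^2n\,\ell(u_n).
\]
Therefore, for every $t\in[\tau,\tau+\theta]$, the $L^2$ distance of $u_n(t)$ from the constants is at least
\[
\frac{\delta}{2\pi}\,e^{-4\pi^2C_0^2}=:c\sqrt{k/n}.
\]
Since $w_n(\tau)=0$, this proves the first statement.

Now let $k=1$, and let $w$ be any plateau motion. If $\|u_n(\tau)-w(\tau)\|_2>\delta$, there is nothing to prove. Otherwise $\|w(\tau)\|_2\le2\delta$. By \eqref{eq:norm}, all extinction times of $w$ are then at most $\tau+2\delta^2=\tau+\theta$. Thus $w(\tau+\theta)$ is constant, and its distance from $u_n(\tau+\theta)$ is at least $c/\sqrt n$.\qed

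\end{document}
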